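# Invariant Strict Deformation Quantization of Hermitian Symmetric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M=G/K$ be a Hermitian symmetric space of non-compact type, endowed with an invariant symplectic form. When $M$ is the unit disc, Rieffel asked in 1998 whether $M$ has a $G$-invariant strict deformation quantization defined on an algebra containing all test functions. He suspected that the answer is negative, as it is for the sphere. We prove that it is positive, for the disc and for every $M$. The deformed products and $C^*$-norms live on the space of smooth vectors of $L^2(M)$. For irreducible $M$, we also show that every invariant Hermitian formal star-product is the asymptotic expansion of such a deformation. The construction combines a covariant unitary quantization map, obtained from coherent states, with a Calderón–Vaillancourt type estimate.

## Introduction

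A symplectic manifold on which a Lie group acts properly always carries invariant formal star-products. Whether the symmetry survives when power series are replaced by $C^*$-algebras is a much more delicate question. Its framework is due to Rieffel [R1, R3].

Let $M$ be a Poisson manifold and let $I\subset\mathbb R$ be a closed set containing $0$ as a non-isolated point. A **strict deformation quantization** of $M$ is a dense $*$-subalgebra $\mathcal A\subset C_0(M)$, stable under the Poisson bracket, together with a product $\times_\hbar$, an involution and a $C^*$-norm $\|\cdot\|_\hbar$ on $\mathcal A$ for each $\hbar\in I$. These are the usual ones at $\hbar=0$, and they satisfy two conditions.

- **(R1)** The completions form a continuous field of $C^*$-algebras, of which the elements of $\mathcal A$ are continuous sections.
- **(R2)** For $f_1,f_2\in\mathcal A$, one has $\big\|\hbar^{-1}(f_1\times_\hbar f_2-f_2\times_\hbar f_1)-i\{f_1,f_2\}\big\|_\hbar\to0$ as $\hbar\to0$.

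The quantization is **flabby** if $\mathcal A\supset C_c^\infty(M)$. It is **invariant** under a group acting on $M$ if this group preserves $\mathcal A$ and acts by isometric $*$-automorphisms for every $\hbar$.

The Moyal product gives a flabby invariant quantization of the plane [R2]. The sphere has no $SO(3)$-invariant one [R1, Theorem 7.1]. The hyperbolic plane is the subject of Question 16 of [R3]: *does the disc have a flabby strict deformation quantization which is invariant under $SU(1,1)$?* Rieffel added that a negative answer would not surprise him. In this paper we answer the question positively, for all bounded symmetric domains.

The known constructions each give up one of the requirements.

- Toeplitz quantization [Be, KL, BLU] is invariant and has the right classical limit. But a product of Toeplitz operators need not be a Toeplitz operator, so it defines no product of functions.
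- Nagy's quantization of the disc (see [R3]) and the convergent star-products of [CGR, KRSW] are invariant, but they are not flabby.
- The deformations of Bieliavsky and Gayral [BG] apply to every bounded symmetric domain and are defined on test functions. They are invariant under the Iwasawa subgroup $AN$ of $G$, but not under $G$.

The closest earlier works are [BDS], which describes integral kernels of invariant products on the hyperbolic plane, and the preprint [Bi], which announces such products on a Schwartz type space. Both concern $SL_2(\mathbb R)$ only. To our knowledge, neither establishes (R1) and (R2).

Our plan is taken from [BG]. There, a covariant quantization map is corrected by a functional parameter until its Berezin transform becomes trivial. The map is then unitary from $L^2$ onto the Hilbert–Schmidt operators, and composition of operators pulls back to a product of functions. The $C^*$-norm is controlled through a resolution of the identity by coherent states.

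We apply this plan to the holomorphic discrete series, where the correction is the inverse square root of the Berezin transform. At the level of $L^2$ this device is known [FGV, ØZ, Ca], as is the underlying equivalence of representations [Re]. The difficulty is that the correction is a Fourier multiplier of exponential growth. It cannot be applied to test functions, and we have no manageable kernel for the product. Two observations replace the oscillatory integrals of [BG].

First, $G$ acts by automorphisms of the product on $L^2(M)$, so its smooth vectors form a subalgebra. (For the Moyal plane, compare [GGISV].) This space does not depend on $\hbar$. Since the Casimir operator is elliptic on $M$, it is also a Poisson subalgebra of $C_0(M)$.

Second, the obvious bound for the product loses a power of $\hbar$ which does not depend on the number of derivatives taken. This allows us to replace the correction by a Taylor polynomial, with an error as small as we please.

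The paper is organized as follows.

In chapter 1, we introduce the space $\mathcal A$ of symbols and a notion of asymptotic expansion on it.

In chapter 2, we construct the unitary quantization map and the deformed product, and we prove that they depend continuously on the parameter.

In chapter 3, we study the classical limit. The main result, Theorem 3.5, is the following.

**Invariant Deformation of Hermitian Symmetric Spaces of Non-Compact Type:**
*Let $M=G/K$ be a Hermitian symmetric space of non-compact type, with any invariant symplectic form. Then $M$ has a $G$-invariant flabby strict deformation quantization over an interval $[0,\hbar_0]$. The involution is not deformed, and the product has an asymptotic expansion to all orders.*

In chapter 4, we determine which expansions occur (Theorem 4.2).

**Realization of Invariant Star-Products:**
*If $M$ is irreducible, every $G$-invariant Hermitian formal star-product on $M$ is the asymptotic expansion of a $G$-invariant flabby strict deformation quantization.*

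We end with an elementary complement: Rieffel's negative result for the sphere holds for every irreducible Hermitian symmetric space of compact type.

All our symbols are square integrable. In contrast with [BG], we do not obtain a deformation formula for arbitrary $G$-algebras.

## Notations and conventions

Except in section 4.2, $M=\prod_jD_j\subset\mathbb C^n$ is a product of irreducible bounded symmetric domains in their Harish-Chandra realizations [He, Ch. VIII]. It is convex and stable under $z\mapsto e^{it}z$. The identity component $G$ of its automorphism group is semisimple and acts transitively. The stabilizer $K$ of $0$ is compact, acts linearly and contains these rotations.

Let $\kappa_j$ be the Bergman kernel of $D_j$ for the normalized Lebesgue measure. By circular symmetry $\kappa_j(z,0)=1$, and by homogeneity $\kappa_j$ has no zero. The invariant symplectic forms on $M$ are
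$$\omega=\sum_js_j\,i\partial\bar\partial\log\kappa_j(z,z),\qquad s_j\in\mathbb R\setminus\{0\}.$$
After conjugating some factors and rescaling $\hbar$, we may assume that $s_j\ge1$ for all $j$. We put
$$\ell(z,w):=\sum_js_j\log\kappa_j(z,w),\qquad\phi(z):=\ell(z,z),\qquad d\mu:=\prod_j\kappa_j(z,z)\,dz,$$
with the branch fixed by $\ell(z,0)=\ell(0,w)=0$. The measure $\mu$ is invariant. The transformation law of the Bergman kernel gives, for each $g\in G$, a holomorphic function $\gamma_g$ such that
$$\ell(gz,gw)=\ell(z,w)+\gamma_g(z)+\overline{\gamma_g(w)}.\tag{0.1}$$

Constants and linear functions are orthogonal in the Bergman space, so $\kappa_j(z,z)\ge1+c|z|^2$ on $D_j$ for some $c>0$. It follows that $\phi(z)\ge c'|z|^2$ on $M$ for some $c'>0$, and that $e^{-\phi}\mu$ is a finite measure. By circular symmetry, in suitable linear coordinates,
$$\ell(z,w)=\sum_az_a\bar w_a+O\big((|z|+|w|)^4\big).\tag{0.2}$$
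We let $\Box$ and $\Gamma$ be the invariant operators given at the origin by
$$\Box f=\sum_a\partial_a\bar\partial_af,\qquad\Gamma(f_1,f_2)=\sum_a\bar\partial_af_1\,\partial_af_2 .$$
With our sign convention, the Poisson bracket of $\omega$ satisfies
$$i\{f_1,f_2\}=\Gamma(f_1,f_2)-\Gamma(f_2,f_1).$$

The group $G$ is unimodular. We normalize its Haar measure so that $\int_Gf(gx)\,dg=\int_Mf\,d\mu$ for all $x\in M$. Inner products are linear in the second variable, and $\|\cdot\|$ without subscript is the Hilbert space norm or the operator norm. The parameter $\nu=1/\hbar$ runs over $[2,\infty)$.

## Chapter 1. Square integrable symbols

This chapter contains no deformation yet. We show that derivatives along $\mathfrak g$ control all the local norms of a function on $M$. We then observe that an equivariant map only needs to be estimated in $L^2$.

### 1.1. Smooth vectors

**Definition 1.1.** Let $\mathcal A$ be the space of smooth vectors for the representation $(g\cdot f)(x)=f(g^{-1}x)$ of $G$ on $L^2(M,\mu)$. Given a basis $(X_i)$ of $\mathfrak g$, we endow it with the norms
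$$\|f\|_{(m)}:=\max\big\{\|X_{i_1}\cdots X_{i_k}f\|_2\;:\;0\le k\le m\big\}.$$

As for any unitary representation, $\mathcal A$ is a Fréchet space and the orbit maps $G\to\mathcal A$ are smooth. It contains $C_c^\infty(M)$.

Let $\Delta\ge0$ be the Laplacian of the Killing metric on $M$. Up to sign, it is the action of the Casimir element. Hence
$$\|\Delta^if\|_2\le C_i\|f\|_{(2i)},\qquad f\in\mathcal A.\tag{1.1}$$
Fix a small closed ball $V\subset M$ centred at $0$. For a smooth function $f$ and $g\in G$, set
$$N_mf(g):=\|f\circ g\|_{C^m(V)}.$$

**Lemma 1.2.** *For each $m$ there are $p$ and $C$ with the following property. If $\Delta^if\in L^2(M)$ for all $i$, then $f$ is smooth, $N_mf$ vanishes at infinity, and*
$$\|N_mf\|_{L^2(G)}+\sup_GN_mf\le C\sum_{i\le p}\|\Delta^if\|_2 .$$

*Proof.* Let $V'\subset M$ be a slightly larger ball. By elliptic regularity and the Sobolev embedding theorem, $f$ is smooth and there are $p,C$ such that
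$$\|u\|_{C^m(V)}^2\le C\sum_{i\le p}\int_{V'}|\Delta^iu|^2\,d\mu$$
for all smooth $u$. Taking $u=f\circ g$ and using the invariance of $\Delta$, we get
$$N_mf(g)^2\le C\sum_{i\le p}\int_{V'}|\Delta^if(gx)|^2\,d\mu(x).$$
The right hand side is at most $C\sum_i\|\Delta^if\|_2^2$, and it tends to $0$ as $g\to\infty$. Its integral over $G$ is $C\mu(V')\sum_i\|\Delta^if\|_2^2$. ∎

### 1.2. Covariant families

An invariant multidifferential operator in $r$ arguments is a map of the form
$$\Lambda(f_1,\dots,f_r)(g0)=\lambda\big((f_1\circ g)\otimes\dots\otimes(f_r\circ g)\big),$$
where $\lambda$ is a $K$-invariant distribution supported at the origin of $M^r$.

**Lemma 1.3.** *(i) Let $\Lambda:\mathcal A^r\to L^2(M)$ be multilinear and $G$-equivariant, with $\|\Lambda(f_1,\dots,f_r)\|_2\le C\prod_i\|f_i\|_{(m)}$. Then $\Lambda$ takes values in $\mathcal A$ and, for every $p$,*
$$\|\Lambda(f_1,\dots,f_r)\|_{(p)}\le r^pC\prod_i\|f_i\|_{(m+p)}.$$

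*(ii) Every invariant multidifferential operator is continuous from $\mathcal A^r$ to $\mathcal A$.*

*Proof.* (i) The map $g\mapsto g\cdot\Lambda(f_1,\dots,f_r)=\Lambda(g\cdot f_1,\dots,g\cdot f_r)$ is smooth. Its derivatives at the identity are given by the Leibniz rule, which yields the estimate.

(ii) For some $m$ we have $|\Lambda(f_1,\dots,f_r)(g0)|\le C\prod_iN_mf_i(g)$. Bound one factor in $L^2(G)$ and the others uniformly, by Lemma 1.2 and (1.1). Then apply (i). ∎

**Corollary 1.4.** *The space $\mathcal A$ is a dense $*$-subalgebra of $C_0(M)$, and its inclusion is continuous. It contains $C_c^\infty(M)$ and is stable under the Poisson bracket.*

**Definition 1.5.** Let $\Lambda_\nu:\mathcal A^r\to L^2(M)$ be a family of equivariant multilinear maps. We write $\Lambda_\nu=O(\nu^a)$ if there are $m$ and $C$, independent of $\nu$, such that
$$\|\Lambda_\nu(f_1,\dots,f_r)\|_2\le C\nu^a\prod_i\|f_i\|_{(m)}.$$
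We write $\Lambda_\nu\sim\sum_j\nu^{-j}\Lambda^{(j)}$ if the $\Lambda^{(j)}$ are invariant multidifferential operators and $\Lambda_\nu-\sum_{j<N}\nu^{-j}\Lambda^{(j)}=O(\nu^{-N})$ for every $N$.

By Lemma 1.3, such an estimate holds in every norm of $\mathcal A$, and hence also in the uniform norm. Consequently, orders add under composition, and expansions compose as formal series do.

## Chapter 2. The quantization map

We first recall Berezin's coherent states [Be]. We then correct the associated quantization map so that it becomes unitary, and transport the composition of operators to $\mathcal A$.

### 2.1. Coherent states

Set $c_\nu:=\big(\int_Me^{-\nu\phi}d\mu\big)^{-1}$. Let $\mathcal H_\nu$ be the Hilbert space of holomorphic functions in $L^2(M,c_\nu e^{-\nu\phi}\mu)$. It contains the polynomials. By (0.1), the formula
$$\big(U_\nu(g)u\big)(gz):=e^{\nu\gamma_g(z)}u(z)$$
defines a unitary operator on $\mathcal H_\nu$. The **coherent states** are the functions
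$$e_w(z):=e^{\nu\ell(z,w)-\nu\phi(w)/2},\qquad w\in M.$$

**Lemma 2.1.** *Each $e_w$ is a unit vector of $\mathcal H_\nu$, and $U_\nu(g)e_w$ equals $e_{gw}$ up to a phase. For $u\in\mathcal H_\nu$,*
$$\langle e_w,u\rangle=e^{-\nu\phi(w)/2}u(w),\qquad c_\nu\int_M|\langle e_w,u\rangle|^2\,d\mu(w)=\|u\|^2.\tag{2.1}$$

*Proof.* Equation (0.1) gives $e_{gw}=e^{-i\nu\operatorname{Im}\gamma_g(w)}U_\nu(g)e_w$. Since $e_0=1$, the first assertions follow. By circular symmetry, $\langle1,u\rangle=u(0)$. Apply this to $U_\nu(g)^{-1}u$ with $w=g0$, and use $\phi(w)=2\operatorname{Re}\gamma_g(0)$. This proves the first identity of (2.1), and the second follows from it. ∎

Let $\mathcal L_\nu$ be the space of Hilbert–Schmidt operators on $\mathcal H_\nu$, normed by $\|A\|_{\mathcal L}^2:=c_\nu^{-1}\operatorname{Tr}(A^*A)$. We have
$$\|A\|\le c_\nu^{1/2}\|A\|_{\mathcal L},\qquad\|AA'\|_{\mathcal L}\le c_\nu^{1/2}\|A\|_{\mathcal L}\|A'\|_{\mathcal L}.\tag{2.2}$$
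The **symbol** of $A$ is the function $\sigma_\nu(A)(w):=\langle e_w,Ae_w\rangle$. By the resolution of the identity (2.1),
$$\|\sigma_\nu(A)\|_2^2\le\int_M\|Ae_w\|^2\,d\mu(w)=\|A\|_{\mathcal L}^2.$$

**Definition 2.2.** Let $T_\nu:L^2(M)\to\mathcal L_\nu$ be the adjoint of $\sigma_\nu$. The **Berezin transform** is $B_\nu:=\sigma_\nu T_\nu$.

Thus $0\le B_\nu\le1$. Pairing $T_\nu(f)$ with rank one operators, we find
$$\langle u,T_\nu(f)v\rangle=c_\nu\int_Mf\,\bar u\,v\,e^{-\nu\phi}\,d\mu.\tag{2.3}$$
In particular $\|T_\nu(f)\|\le\|f\|_\infty$, and $B_\nu$ has the kernel $c_\nu|\langle e_x,e_y\rangle|^2$.

### 2.2. Unitarity and the deformed product

**Proposition 2.3.** *There is a unique unitary operator $\Omega_\nu:L^2(M)\to\mathcal L_\nu$ such that*
$$T_\nu=\Omega_\nu B_\nu^{1/2},\qquad\text{or equivalently}\qquad\sigma_\nu\Omega_\nu=B_\nu^{1/2}.$$
*It satisfies $\Omega_\nu(g\cdot f)=U_\nu(g)\Omega_\nu(f)U_\nu(g)^*$ and $\Omega_\nu(\bar f)=\Omega_\nu(f)^*$.*

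*Proof.* Suppose that $\sigma_\nu(A)=0$. The function
$$(z,w)\mapsto e^{\nu(\phi(z)+\phi(w))/2}\langle e_z,Ae_w\rangle$$
is holomorphic in $z$, antiholomorphic in $w$, and zero on the diagonal. It therefore vanishes, and $A=0$. So $T_\nu$ has dense range.

Suppose that $T_\nu(f)=0$. By the Cauchy–Schwarz inequality, $fe^{-\nu\phi}\mu$ is a finite measure on the bounded set $M$. By (2.3), it annihilates all polynomials in $z$ and $\bar z$. Hence $f=0$, by the Stone–Weierstrass theorem.

The partial isometry in the polar decomposition of $T_\nu$ is thus unitary. The map $\sigma_\nu$ is equivariant by Lemma 2.1, and it respects the involutions. These two properties pass to $T_\nu$, to $B_\nu^{1/2}$ and to $\Omega_\nu$. ∎

**Definition 2.4.** For $f_1,f_2\in L^2(M)$, we set
$$f_1\star_\nu f_2:=\Omega_\nu^{-1}\big(\Omega_\nu(f_1)\,\Omega_\nu(f_2)\big).$$

**Proposition 2.5.** *With $\star_\nu$ and complex conjugation, $\mathcal A$ is a Fréchet $*$-algebra, and*
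$$\|f_1\star_\nu f_2\|_{(m)}\le2^mc_\nu^{1/2}\|f_1\|_{(m)}\|f_2\|_{(m)}.\tag{2.4}$$
*The map $f\mapsto\|\Omega_\nu(f)\|$ is a $C^*$-norm on it, and the completion is the algebra of compact operators on $\mathcal H_\nu$. The group $G$ acts by isometric $*$-automorphisms.*

*Proof.* For $m=0$, the inequality is (2.2). The product is equivariant, so Lemma 1.3 (i) shows that it preserves $\mathcal A$ and gives (2.4). The rest follows from Proposition 2.3 and the density of $\mathcal A$ in $L^2(M)$. ∎

**Remark 2.6.** For the disc with $s_1=1$, Berezin [Be] showed that $B_\nu$ is the spherical multiplier
$$\frac{|\Gamma(2\nu-\frac12+i\lambda)|^2}{\Gamma(2\nu)\,\Gamma(2\nu-1)},$$
where $\Gamma$ is Euler's function. It decays exponentially in $\lambda$, so $B_\nu^{-1/2}$ is not defined on $\mathcal A$. We will never apply this operator, and we will not use the formula.

### 2.3. Dependence on the parameter

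**Proposition 2.7.** *For $f,f_1,f_2\in\mathcal A$, the maps $\nu\mapsto\|\Omega_\nu(f)\|$ and $\nu\mapsto f_1\star_\nu f_2\in\mathcal A$ are continuous.*

*Proof.* Note that $c_\nu$ is continuous. We place all operators on one Hilbert space by means of the isometries
$$W_\nu:\mathcal H_\nu\to L^2(M),\qquad u\mapsto c_\nu^{1/2}e^{-\nu\phi/2}u.$$
Put $\hat T_\nu(f):=W_\nu T_\nu(f)W_\nu^*$ and $\hat\Omega_\nu(f):=W_\nu\Omega_\nu(f)W_\nu^*$. In the usual Hilbert–Schmidt norm on $L^2(M)$,
$$\|\hat T_\nu(f)\|_{HS}\le\|\hat\Omega_\nu(f)\|_{HS}=c_\nu^{1/2}\|f\|_2.\tag{2.5}$$

The function $W_\nu e_w$ depends continuously on $\nu$ at each point and has norm one. It is therefore continuous in $\nu$ with values in $L^2(M)$. For $f\in C_c(M)$, we have
$$\hat T_\nu(f)=c_\nu\int_Mf(w)\,|W_\nu e_w\rangle\langle W_\nu e_w|\,d\mu(w).$$
So $\nu\mapsto\hat T_\nu(f)$ is continuous for $\|\cdot\|_{HS}$, by dominated convergence. By (2.5), this extends to all $f\in L^2(M)$.

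The kernel of $B_\nu-B_{\nu'}$ is symmetric and invariant, so the Schur test gives
$$\|B_\nu-B_{\nu'}\|\le\int_M\big|c_\nu e^{-\nu\phi}-c_{\nu'}e^{-\nu'\phi}\big|\,d\mu .$$
Hence $B_\nu$ and $B_\nu^{1/2}$ are norm continuous. Fix $\nu'$ and let $f=B_{\nu'}^{1/2}h$ with $h\in L^2(M)$. As $\nu\to\nu'$,
$$\hat\Omega_\nu(f)=\hat T_\nu(h)+\hat\Omega_\nu\big((B_{\nu'}^{1/2}-B_\nu^{1/2})h\big)\longrightarrow\hat T_{\nu'}(h)=\hat\Omega_{\nu'}(f).$$
Such functions $f$ are dense. By (2.5), the map $\nu\mapsto\hat\Omega_\nu(f)$ is continuous for $\|\cdot\|_{HS}$ for every $f\in L^2(M)$. This proves the first assertion.

Now let $h_\nu:=f_1\star_\nu f_2$. Then
$$c_\nu^{1/2}\|h_\nu-h_{\nu'}\|_2=\big\|\hat\Omega_\nu(f_1)\hat\Omega_\nu(f_2)-\hat\Omega_\nu(h_{\nu'})\big\|_{HS},$$
and the right hand side tends to $0$ as $\nu\to\nu'$. This is continuity in $L^2(M)$. The Leibniz rule gives continuity in $\mathcal A$. ∎

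## Chapter 3. The classical limit

The bound (2.4) diverges as $\nu\to\infty$. In this chapter we improve it to a complete asymptotic expansion, and we deduce the main theorem. We begin with the uncorrected maps, for which Laplace's method is available.

### 3.1. Expansion of the Berezin transform

We use the following form of [Hö, Theorem 7.7.5]. Let $\Psi$ be smooth, with $\operatorname{Re}\Psi\ge0$, near a compact neighbourhood $V_0$ of $0$ in $\mathbb R^{2d}$. Assume that $\Psi(0)=0$, and that $0$ is non-degenerate and is the only critical point of $\Psi$ in $V_0$. Then, for each $N$ and all smooth $u$ supported in $V_0$,
$$\Big|\nu^d\int u\,e^{-\nu\Psi}-\sum_{j<N}\nu^{-j}\lambda_j(u)\Big|\le C_N\,\nu^{-N}\|u\|_{C^{2N+2d}}.\tag{3.1}$$
Here $\lambda_j$ is a distribution of order at most $2j$ supported at $0$, and $\lambda_0$ is a non-zero multiple of $\delta_0$. If $\Psi$ agrees with its quadratic part up to terms of order four, then $\lambda_1$ is the same as for this quadratic part, up to a multiple of $\delta_0$.

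Set $S_\nu(f_1,f_2):=\sigma_\nu\big(T_\nu(f_1)T_\nu(f_2)\big)$. The pointwise form of the next expansions is classical (see [Be, En]). We need them in the sense of Definition 1.5.

**Proposition 3.1.** *We have $c_\nu=O(\nu^n)$ and*
$$B_\nu\sim1+\nu^{-1}\Box+\cdots,$$
$$S_\nu(f_1,f_2)\sim f_1f_2+\nu^{-1}\big((\Box f_1)f_2+f_1\Box f_2+\Gamma(f_1,f_2)\big)+\cdots .$$

*Proof.* By covariance and (2.1),
$$B_\nu f(g0)=c_\nu\int_Mf(gx)\,e^{-\nu\phi(x)}\,d\mu(x),$$
$$S_\nu(f_1,f_2)(g0)=c_\nu^2\int_{M\times M}f_1(gx)f_2(gy)\,e^{-\nu\Phi(x,y)}\,d\mu(x)\,d\mu(y),$$
where $\Phi(x,y):=\phi(x)+\phi(y)-\ell(x,y)$. Both right hand sides equal $1$ when the functions are replaced by $1$. The inequality $|\langle e_x,e_y\rangle|\le1$ gives
$$\operatorname{Re}\Phi(x,y)\ge\tfrac12\big(\phi(x)+\phi(y)\big).$$

By (0.2), up to terms of order four, $\phi$ is $|x|^2$ and $\Phi$ is
$$\Phi_0:=|x|^2+|y|^2-\sum_ax_a\bar y_a .$$
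Both quadratic forms are non-degenerate. We take $V$ so small that $0$ is the only critical point of $\phi$ in $V$ and of $\Phi$ in $V\times V$. Let $\psi$ be a smooth function supported in $V$, with values in $[0,1]$ and equal to $1$ near $0$. There is $\delta>0$ such that $\phi\ge2\delta$ on the support of $1-\psi$.

The contribution of $1-\psi$ to $c_\nu^{-1}$ is exponentially small. By (3.1), $\nu^nc_\nu^{-1}$ has an expansion in powers of $\nu^{-1}$ with a non-zero constant term. The same is then true of $\nu^{-n}c_\nu$.

We now treat $S_\nu$. On the support of $1-\psi\otimes\psi$, we have
$$|e^{-\nu\Phi(x,y)}|\le e^{-(\nu-2)\delta}e^{-\phi(x)-\phi(y)}.$$
By Minkowski's inequality, the contribution of $1-\psi\otimes\psi$ has norm in $L^2(G)$ at most
$$c_\nu^2\,e^{-(\nu-2)\delta}\Big(\int_Me^{-\phi}d\mu\Big)^2\|f_1\|_2\|f_2\|_\infty .$$
This is $O(\nu^{-N})$ for every $N$.

To the contribution of $\psi\otimes\psi$ we apply (3.1). We obtain an expansion whose coefficients are distributions supported at the origin, evaluated on $(f_1\circ g)\otimes(f_2\circ g)$. They are $K$-invariant, by uniqueness of asymptotic expansions. The remainder of order $N$ is bounded by
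$$C\nu^{-N}N_mf_1(g)\,N_mf_2(g)$$
for some $m$. By Lemma 1.2, its norm in $L^2(G)$ is at most $C'\nu^{-N}\|f_1\|_{(m')}\|f_2\|_{(m')}$. This is the required estimate.

It remains to compute two coefficients. Since the total mass is $1$, the first is $\delta_0$ and the second vanishes on constants. The density of $\mu$ is even, so the second coefficient is determined by the second moments of the normalized weight $e^{-\nu\Phi_0}$. The only non-zero ones are those of $x_a\bar x_a$, $y_a\bar y_a$ and $\bar x_ay_a$, and each equals $\nu^{-1}$. This gives the stated formula.

The proof for $B_\nu$ is the same, with one variable and the phase $\phi$. ∎

### 3.2. Expansion of the deformed product

Write $t^{-1/2}=\sum_{j\ge0}a_j(1-t)^j$ for $0<t\le1$, and put
$$q_N(t):=\sum_{j<N}a_j(1-t)^j,\qquad Q_{N,\nu}:=q_N(B_\nu).$$

**Lemma 3.2.** *We have $\|Q_{N,\nu}B_\nu^{1/2}\|\le1$ and, for $f\in L^2(M)$,*
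$$\big\|\Omega_\nu(f)-T_\nu(Q_{N,\nu}f)\big\|_{\mathcal L}=\big\|f-Q_{N,\nu}\,\sigma_\nu(\Omega_\nu f)\big\|_2\le\|(1-B_\nu)^Nf\|_2 .\tag{3.2}$$
*Moreover, $(1-B_\nu)^N=O(\nu^{-N})$.*

*Proof.* The coefficients $a_j=4^{-j}\binom{2j}j$ are positive and decreasing. Hence
$$0\le t^{-1/2}-q_N(t)\le(1-t)^Nt^{-1/2}.$$
It follows that $0\le1-t^{1/2}q_N(t)\le(1-t)^N$ on $[0,1]$. By Proposition 2.3, the first two quantities in (3.2) both equal $\|(1-B_\nu^{1/2}q_N(B_\nu))f\|_2$. The inequalities now follow from the spectral theorem.

Finally, $1-B_\nu=O(\nu^{-1})$ by Proposition 3.1, and orders add under composition. ∎

**Proposition 3.3.** *There are invariant bidifferential operators $C_j$ such that $\star_\nu\sim\sum_j\nu^{-j}C_j$, with*
$$C_0(f_1,f_2)=f_1f_2,\qquad C_1(f_1,f_2)=\tfrac i2\{f_1,f_2\}.$$

*Proof.* Fix $N$ and write $Q:=Q_{N,\nu}$. By (2.4), $\star_\nu=O(\nu^{n/2})$. Therefore $(1-B_\nu)^N\circ\star_\nu=O(\nu^{n/2-N})$. Applying (3.2) to $f_1\star_\nu f_2$, we get
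$$f_1\star_\nu f_2=Q\,\sigma_\nu\big(\Omega_\nu(f_1)\Omega_\nu(f_2)\big)+O(\nu^{n/2-N}).$$

Next we apply (3.2) to $f_1$ and $f_2$. Using (2.2) and $\|T_\nu(Qf)\|_{\mathcal L}\le\|f\|_2$, we find for some $m$
$$\big\|\Omega_\nu(f_1)\Omega_\nu(f_2)-T_\nu(Qf_1)T_\nu(Qf_2)\big\|_{\mathcal L}\le C\nu^{n/2-N}\|f_1\|_{(m)}\|f_2\|_{(m)}.$$
The map $Q\sigma_\nu=QB_\nu^{1/2}\Omega_\nu^{-1}$ is a contraction. Hence
$$f_1\star_\nu f_2=Q\,S_\nu(Qf_1,Qf_2)+O(\nu^{n/2-N}).$$
Since $Q$ is a polynomial in $B_\nu$, the first term on the right has a complete expansion by Proposition 3.1. As $N$ is arbitrary, so does $\star_\nu$.

For $N\ge2$ we have $Q\sim1-\frac12\nu^{-1}\Box+\cdots$. So $C_0$ is the pointwise product, and
$$C_1(f_1,f_2)=\Gamma(f_1,f_2)+\tfrac12\big((\Box f_1)f_2+f_1\Box f_2-\Box(f_1f_2)\big).$$
The expression in parentheses equals $-\Gamma(f_1,f_2)-\Gamma(f_2,f_1)$, so $C_1=\frac i2\{\cdot,\cdot\}$. ∎

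### 3.3. A Calderón–Vaillancourt type estimate

**Proposition 3.4.** *There are $m$ and $C$ such that, for all $\nu$ and all $f\in\mathcal A$,*
$$\big|\,\|\Omega_\nu(f)\|-\|f\|_\infty\big|\le C\nu^{-1}\|f\|_{(m)}.$$

*Proof.* Take $N\ge n/2+1$. By (2.2) and (3.2),
$$\|\Omega_\nu(f)-T_\nu(f)\|\le c_\nu^{1/2}\|(1-B_\nu)^Nf\|_2+\|Q_{N,\nu}f-f\|_\infty\le C\nu^{-1}\|f\|_{(m)}.$$
On the other hand, the coherent states are unit vectors, so
$$\|B_\nu f\|_\infty\le\|T_\nu(f)\|\le\|f\|_\infty.$$
We conclude with $B_\nu=1+O(\nu^{-1})$. ∎

### 3.4. The continuous field

We can now answer Rieffel's question.

**Theorem 3.5.** *Let $M=G/K$ be a Hermitian symmetric space of non-compact type with an invariant symplectic form, normalized as above. For $0<\hbar\le\frac12$, endow $\mathcal A$ with complex conjugation and with*
$$f_1\times_\hbar f_2:=f_1\star_{1/\hbar}f_2,\qquad\|f\|_\hbar:=\|\Omega_{1/\hbar}(f)\| .$$
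*Together with the usual structure at $\hbar=0$, this is a $G$-invariant flabby strict deformation quantization of $M$ over $[0,\frac12]$. Moreover, for every $N$,*
$$f_1\times_\hbar f_2-\sum_{j<N}\hbar^jC_j(f_1,f_2)=O(\hbar^N),$$
*both in the Fréchet topology of $\mathcal A$ and in the norm $\|\cdot\|_\hbar$.*

*Proof.* Corollary 1.4 and Proposition 2.5 give everything except (R1), (R2) and the expansion. By Propositions 2.7, 3.3 and 3.4, we have the following two properties on the closed interval.

(a) The products $\times_\hbar$ and the norms $\|\cdot\|_\hbar$ are equicontinuous on $\mathcal A$.

(b) For fixed arguments, $f_1\times_\hbar f_2\in\mathcal A$ and $\|f\|_\hbar$ depend continuously on $\hbar$.

It follows that the continuous maps $a:[0,\frac12]\to\mathcal A$ form a $*$-algebra for the product $(aa')(\hbar):=a(\hbar)\times_\hbar a'(\hbar)$. It also follows that $\hbar\mapsto\|a(\hbar)\|_\hbar$ is continuous for each of them. These sections have dense values in every fibre, so they define a continuous field of $C^*$-algebras [Di, 10.3.2]. The constant sections are among them, which proves (R1).

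The expansion holds in $\mathcal A$ by Proposition 3.3, and hence in $\|\cdot\|_\hbar$ by (a). The case $N=2$ gives (R2). ∎

**Remark 3.6.** Setting $f_1\times_{-\hbar}f_2:=f_2\times_\hbar f_1$ and $\|\cdot\|_{-\hbar}:=\|\cdot\|_\hbar$ extends the quantization to $[-\frac12,\frac12]$. Theorem 3.5 therefore also meets the version of Rieffel's definition that asks for an interval around $0$. On $[0,\frac12]$, the quantization is of infinite order in the sense of [Ha].

## Chapter 4. Other invariant deformations

In this chapter $M$ is irreducible. We first use the freedom left in the choice of the quantization map to realize every invariant Hermitian formal star-product. We then consider spaces of compact type.

### 4.1. Prescribing the expansion

An **invariant star-product** is an associative formal product $\star'=\sum_j\hbar^jC_j'$ such that

- the $C_j'$ are invariant bidifferential operators;
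- $C'_0$ is the pointwise product;
- $C_1'(f_1,f_2)-C_1'(f_2,f_1)=i\{f_1,f_2\}$.

It is **Hermitian** if $\overline{f_1\star'f_2}=\bar f_2\star'\bar f_1$. The series $\sum_j\hbar^jC_j$ of Proposition 3.3 is an example, by uniqueness of asymptotic expansions.

The next lemma is a Hermitian version of the classification of Bertelson, Bieliavsky and Gutt [BBG]. We include the short proof.

**Lemma 4.1.** *Let $\star'$ be an invariant Hermitian star-product. There are a real formal series $\theta=\hbar+O(\hbar^2)$ and a series $E=1+\sum_{j\ge1}\hbar^jE_j$ of real invariant differential operators such that*
$$f_1\star'f_2=E^{-1}\sum_j\theta^jC_j(Ef_1,Ef_2).$$

*Proof.* Suppose that the identity holds modulo $\hbar^k$ for some $\theta$ and $E$, where $k\ge1$. The difference $Z$ of the coefficients of $\hbar^k$ on the two sides is an invariant Hochschild cocycle.

By the Hochschild–Kostant–Rosenberg theorem for differential cochains (see [GR]), $Z$ is the sum of a bivector field and of a coboundary
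$$\partial F(f_1,f_2):=(Ff_1)f_2+f_1(Ff_2)-F(f_1f_2),$$
where $F$ is a differential operator. Evaluate this decomposition at $0$, average it over $K$, and extend it by invariance. We may thus assume that $F$ and the bivector field are invariant. As $M$ is irreducible,
$$Z=\partial F+\tfrac{ia}2\{\cdot,\cdot\},\qquad a\in\mathbb C.$$

Both sides of the identity are Hermitian, so $\overline{Z(\bar f_2,\bar f_1)}=Z(f_1,f_2)$. We may therefore replace $F$ and $a$ by their real parts. If $k=1$, then $Z$ is symmetric and $a=0$.

Now replace $E$ by $E(1+\hbar^kF)$ and $\theta$ by $\theta+a\hbar^k$. This adds $\hbar^k(\partial F+aC_1)=\hbar^kZ$ to the right hand side, modulo $\hbar^{k+1}$. We conclude by induction. ∎

**Theorem 4.2.** *Let $M$ be irreducible and of non-compact type, and let $\star'=\sum_j\hbar^jC_j'$ be an invariant Hermitian star-product. There is a $G$-invariant flabby strict deformation quantization on $\mathcal A$, over an interval $[0,\hbar_0]$, whose involution is complex conjugation and whose product satisfies*
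$$f_1\times'_\hbar f_2-\sum_{j<N}\hbar^jC'_j(f_1,f_2)=O(\hbar^N)$$
*for every $N$, both in $\mathcal A$ and in the deformed norm.*

*Proof.* Let $\theta$ and $E$ be as in Lemma 4.1. By Borel's lemma, there is a smooth real function with Taylor series $\theta$, which we still call $\theta$. Choose $\hbar_0\le\frac12$ such that $0<\theta\le\frac12$ on $(0,\hbar_0]$.

We next realize $E$ by invertible operators. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We regard $\Delta$ as a self-adjoint operator on $L^2(M)$. By Lemma 1.2, $E_j(1+\Delta)^{-p_j}$ is bounded for some $p_j\ge1$. Hence $E_j\chi(t\Delta)$ is norm continuous in $t>0$, and
$$\|E_j\chi(t\Delta)\|\le b_jt^{-p_j},\qquad0<t\le1,$$
for some constant $b_j$. Moreover, for every $N$ and some $m$,
$$\big\|E_j\big(1-\chi(t\Delta)\big)f\big\|_2\le Ct^N\|f\|_{(m)},\qquad f\in\mathcal A.\tag{4.1}$$

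Choose $\varepsilon_j>0$ with $b_j(2\varepsilon_j)^{1/2}\le2^{-j-1}$. Define $\mathbf E_0:=1$ and, for $\hbar>0$,
$$\mathbf E_\hbar:=1+\sum_{j\ge1}\chi(\hbar/\varepsilon_j)\,\hbar^j\,E_j\,\chi\big(\hbar^{1/(2p_j)}\Delta\big).$$
The $j$-th term has norm at most $b_j\hbar^{j-1/2}$ and vanishes for $\hbar\ge2\varepsilon_j$. Its norm is therefore also at most $2^{-j-1}\hbar^{j-1}$. So $\|\mathbf E_\hbar-1\|\le\frac12$, and $\mathbf E_\hbar^{\pm1}$ is norm continuous on $[0,\hbar_0]$. These operators commute with $G$ and with complex conjugation. In particular, they act on $\mathcal A$ with the same bounds in each norm $\|\cdot\|_{(m)}$.

The terms with $j>N$ contribute $O(\hbar^N)$. Together with (4.1), this gives $\mathbf E_\hbar\sim E$. The identity
$$\mathbf E_\hbar^{-1}=\sum_{k<N}(1-\mathbf E_\hbar)^k+\mathbf E_\hbar^{-1}(1-\mathbf E_\hbar)^N$$
then gives $\mathbf E_\hbar^{-1}\sim E^{-1}$.

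Finally, set
$$f_1\times'_\hbar f_2:=\mathbf E_\hbar^{-1}\big(\mathbf E_\hbar f_1\times_{\theta(\hbar)}\mathbf E_\hbar f_2\big),\qquad\|f\|'_\hbar:=\|\mathbf E_\hbar f\|_{\theta(\hbar)}.$$
These are invariant pre-$C^*$-structures on $\mathcal A$, and they inherit properties (a) and (b) from the proof of Theorem 3.5. By Proposition 3.3 and Lemma 4.1, the expansion of $\times'_\hbar$ is $\star'$. Conditions (R1) and (R2) follow as in that proof. ∎

### 4.2. Spaces of compact type

For the sphere, the following statement is [R1, Theorem 7.1], whose proof adapts an argument of Wassermann.

**Proposition 4.3.** *An irreducible Hermitian symmetric space $M=G/K$ of compact type has no $G$-invariant flabby strict deformation quantization, whatever the parameter set.*

*Proof.* Suppose that one exists. Take $G$ simply connected, and let $\mathfrak g$ now denote its complexified Lie algebra. Let $\mathcal P\subset C^\infty(M)$ be the space of $G$-finite functions. By invariance, it is a $*$-subalgebra for every $\hbar$. Since $M$ is symmetric, $\mathcal P$ is a multiplicity free $G$-module. Let $J:\mathfrak g\to\mathcal P$ be the moment map.

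Write $\mathfrak g=\mathfrak p^-\oplus\mathfrak k\oplus\mathfrak p^+$. The centre of $\mathfrak k$ has dimension one, and $\mathfrak p^\pm$ are irreducible and dual to each other. Hence the space of $K$-invariant skew forms on $\mathfrak g$ has dimension one. By Frobenius reciprocity, there is a scalar $c_\hbar$ such that
$$J_X\times_\hbar J_Y-J_Y\times_\hbar J_X=c_\hbar J_{[X,Y]}.$$
By (R1) and (R2), $c_\hbar\ne0$ for small $\hbar\neq0$. Fix such an $\hbar$, and write its product by juxtaposition. Then $\rho:=J/c_\hbar$ is an equivariant Lie algebra homomorphism from $\mathfrak g$ to $\mathcal P$.

The invariants of $\mathcal P$ form a one-dimensional $C^*$-algebra, spanned by a projection $p$. For $y\in\mathcal P$, put $x:=y-py$. The average of $xx^*$ over $G$ is invariant and is annihilated by $p$, so it vanishes. By positivity, $x=0$. Thus $p$ is the unit of $\mathcal P$.

Let $X$ be a root vector, and choose $H$ with $[H,X]=2X$. Then $[\rho(H),\rho(X)^k]=2k\rho(X)^k$, so $\rho(X)^k=0$ for $k>\|\rho(H)\|_\hbar$. The $G$-conjugates of $X$ span $\mathfrak g$. By the Poincaré–Birkhoff–Witt theorem, the unital algebra generated by $\rho(\mathfrak g)$ is finite dimensional.

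This algebra is a quotient of the enveloping algebra, so it is a sum of matrix algebras whose units are invariant. It therefore equals $\operatorname{End}(F)$ for a single non-trivial irreducible representation $F$. We obtain an equivariant decomposition
$$\mathcal P=\operatorname{End}(F)\otimes\mathcal C,$$
where $\mathcal C$ is the commutant of $\operatorname{End}(F)$.

Now $\operatorname{End}(F)$ contains $\mathbb C\oplus\mathfrak g$. A non-trivial irreducible submodule $W\subset\mathcal C$ would occur both in $\mathbb C\otimes W$ and in $\mathfrak g\otimes W$, which contradicts multiplicity one. So $\mathcal C=\mathbb Cp$ and $\mathcal P$ is finite dimensional. This is absurd. ∎

**Corollary 4.4.** *An irreducible Hermitian symmetric space has an invariant flabby strict deformation quantization if and only if it is non-compact.*

## References

[BBG] M. Bertelson, P. Bieliavsky, S. Gutt, *Parametrizing equivalence classes of invariant star products*, Lett. Math. Phys. 46 (1998).

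[BDS] P. Bieliavsky, S. Detournay, P. Spindel, *The deformation quantizations of the hyperbolic plane*, Comm. Math. Phys. 289 (2009).

[Be] F. A. Berezin, *Quantization in complex symmetric spaces*, Math. USSR Izv. 9 (1975).

[BG] P. Bieliavsky, V. Gayral, *Deformation quantization for actions of Kählerian Lie groups*, Mem. Amer. Math. Soc. 236 (2015).

[Bi] P. Bieliavsky, *Quantum differential surfaces of higher genera*, preprint (2017).

[BLU] D. Borthwick, A. Lesniewski, H. Upmeier, *Non-perturbative deformation quantization of Cartan domains*, J. Funct. Anal. 113 (1993).

[Ca] B. Cahen, *Stratonovich–Weyl correspondence for discrete series representations*, Arch. Math. (Brno) 47 (2011).

[CGR] M. Cahen, S. Gutt, J. Rawnsley, *Quantization of Kähler manifolds IV*, Lett. Math. Phys. 34 (1995).

[Di] J. Dixmier, *$C^*$-algebras*, North-Holland, 1977.

[En] M. Engliš, *Weighted Bergman kernels and quantization*, Comm. Math. Phys. 227 (2002).

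[FGV] H. Figueroa, J. M. Gracia-Bondía, J. C. Várilly, *Moyal quantization with compact symmetry groups and noncommutative harmonic analysis*, J. Math. Phys. 31 (1990).

[GGISV] V. Gayral, J. M. Gracia-Bondía, B. Iochum, T. Schücker, J. C. Várilly, *Moyal planes are spectral triples*, Comm. Math. Phys. 246 (2004).

[GR] S. Gutt, J. Rawnsley, *Equivalence of star products on a symplectic manifold*, J. Geom. Phys. 29 (1999).

[Ha] E. Hawkins, *An obstruction to quantization of the sphere*, arXiv:0706.2946.

[He] S. Helgason, *Differential geometry, Lie groups, and symmetric spaces*, Academic Press, 1978.

[Hö] L. Hörmander, *The analysis of linear partial differential operators I*, Springer, 1983.

[KL] S. Klimek, A. Lesniewski, *Quantum Riemann surfaces I. The unit disc*, Comm. Math. Phys. 146 (1992).

[KRSW] D. Kraus, O. Roth, M. Schötz, S. Waldmann, *A convergent star product on the Poincaré disc*, J. Funct. Anal. 277 (2019).

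[ØZ] B. Ørsted, G. Zhang, *Weyl quantization and tensor products of Fock and Bergman spaces*, Indiana Univ. Math. J. 43 (1994).

[R1] M. A. Rieffel, *Deformation quantization of Heisenberg manifolds*, Comm. Math. Phys. 122 (1989).

[R2] M. A. Rieffel, *Deformation quantization for actions of $\mathbb R^d$*, Mem. Amer. Math. Soc. 106 (1993).

[R3] M. A. Rieffel, *Questions on quantization*, Contemp. Math. 228 (1998); arXiv:quant-ph/9712009.

[Re] J. Repka, *Tensor products of holomorphic discrete series representations*, Canad. J. Math. 31 (1979).
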